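\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\PSL{\mathrm{PSL}_2}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\rO{\mathrm{O}}
\newcommand\pst{\psi^{\mathrm{st}}}
\newcommand\sump{\sideset{}{^P}\sum}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hol}{hol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Bias in holonomy without linear independence]{Bias in holonomy on compact hyperbolic 3-manifolds\\ without linear independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

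\begin{document}

\begin{abstract}
The smoothed count which measures bias in holonomy on a compact hyperbolic 3-manifold has a limiting distribution. Dever proved that this distribution has a density, symmetric about its mean, if the spectral parameters are linearly independent. We prove that a density exists on every manifold, with no hypothesis on the spectrum, for a generic choice of test function and cutoff. We also prove it for explicit choices, including the test functions $\cos p\theta$ with the standard bump function at all but countably many widths. Linear independence is replaced by the integrality of the multiplicities, through a theorem of P\'olya--Carlson type for almost periodic functions. Finally, we show by example that the symmetry can fail.
\end{abstract}

\maketitle

\section{Introduction and Background}

\subsection{Distribution of holonomy}

Throughout, $\Gamma<G=\PSL\C$ is a discrete, co-compact, torsion-free subgroup. A non-trivial conjugacy class $[\gamma]$ of $\Gamma$ determines a closed geodesic on $\Gamma\backslash\mathbb H^3$, with length $\ell(\gamma)>0$ and holonomy $\hol(\gamma)\in\R/2\pi\Z$. Sarnak and Wakayama \cite{SW} proved that holonomy is equidistributed, and Dever and Mili\'cevi\'c \cite{DM} gave a power-saving error term. Dever \cite{D} then found a bias in the secondary term.

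To describe her result, let $\cF$ be the space of smooth, even functions $f:\R/2\pi\Z\to\R$ of mean zero. Let $\cK$ be the set of \emph{cutoffs}: smooth, even functions $\psi\geq0$ on $\R$ with integral $1$ and support in $[-1,1]$. Both sets carry the $C^\infty$ topology. For $\eta>0$, put $\psi_\eta(t)=\eta^{-1}\psi(t/\eta)$ and $g_{y,\eta}=\psi_\eta*1_{[-y,y]}$. The normalized bias count is the sum over primitive classes
\[
E(y)=e^{-y}\sump_{[\gamma]}\ell(\gamma)f(\hol(\gamma))\,g_{y,\eta}(\ell(\gamma)).
\]
By \cite[Theorems 1.1 and 1.2]{D}, there is a compactly supported probability measure $\mu=\mu_{f,\psi,\eta}$, with an explicit mean, such that
\[
\lim_{Y\to\infty}\frac1Y\int_0^Yh(E(y))\,dy=\int_\R h\,d\mu
\]
for all Lipschitz functions $h$.

This does not yet say how often $E(y)$ is positive, because $\mu$ might have an atom at $0$. In \cite[Theorem 1.3]{D} it is shown that $\mu$ has a density, given by an integral of Bessel functions and symmetric about the mean, provided that the distinct non-zero spectral parameters of $L^2(\Gamma\backslash G)$ are linearly independent over $\Q$. To our knowledge this hypothesis has not been verified for any $\Gamma$, and for some $\Gamma$ it is false \cite[\S6]{D}.

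Our main result gives a density without assuming anything about the spectrum. Let $\pst\in\cK$ be the standard bump function, which is proportional to $\exp(-1/(1-t^2))$ on $(-1,1)$. In Section~\ref{cutoffs} we also define an explicit dense subset $\cK_*\subset\cK$.

\begin{theorem}\label{main}
There is a countable set $\mathcal E\subset(0,\infty)$ such that the following holds for every $\Gamma$ and every non-zero trigonometric polynomial $f\in\cF$ with algebraic coefficients. The measure $\mu_{f,\psi,\eta}$ is absolutely continuous
\begin{enumerate}
\item[(a)] for $\psi=\pst$ and every $\eta\notin\mathcal E$;
\item[(b)] for every $\psi\in\cK_*$ and every $\eta>0$.
\end{enumerate}
\end{theorem}

The basic example is $f(\theta)=\cos\theta$, which compares the two sides of the circle. For general test functions and cutoffs we obtain the following.

\begin{theorem}\label{generic}
\leavevmode
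\begin{enumerate}
\item[(a)] There is a dense $G_\delta$ set of pairs $(f,\psi)\in\cF\times\cK$ for which $\mu_{f,\psi,\eta}$ is absolutely continuous for every $\Gamma$ and every $\eta>0$.
\item[(b)] Let $\Gamma$, $\eta$, $f\in\cF$, $\psi\in\cK$ and $\psi_*\in\cK_*$ be arbitrary. For all but countably many $\tau\in[0,1]$, the measure attached to the pair $\big((1-\tau)f+\tau\cos\theta,\ (1-\tau)\psi+\tau\psi_*\big)$ is absolutely continuous.
\item[(c)] If the cutoff is replaced by the Gaussian $(2\pi)^{-1/2}e^{-t^2/2}$, then the limiting distribution exists and is absolutely continuous for every $\Gamma$, every non-zero $f\in\cF$ and every $\eta>0$.
\end{enumerate}
\end{theorem}

In all of these cases, the proportion of the time for which the count is positive is well defined.

\begin{cor}\label{race}
Let $\psi\in\cK$, and let $(f,\psi,\eta)$ be covered by Theorem~\ref{main} or \ref{generic}. Then $\{y:E(y)=0\}$ has density zero, and
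\[
\delta=\lim_{Y\to\infty}\frac1Y\big|\{0\le y\le Y:E(y)>0\}\big|
\]
exists. If $f(0)\ne0$ and $\eta$ is small enough in terms of $\Gamma$, $f$ and $\psi$, then $0<\delta<1$.
\end{cor}

The symmetry in \cite[Theorem 1.3]{D}, and hence the Bessel formula, cannot be made unconditional.

\begin{theorem}\label{asym}
There exist $\Gamma$, $\psi\in\cK_*$ and $\eta>0$ such that $\mu_{\cos,\psi,\eta}$ has a positive third central moment. This measure is absolutely continuous but not symmetric.
\end{theorem}

We expect absolute continuity for every non-zero $f\in\cF$, every $\psi\in\cK$ and every $\eta$, but we do not prove this. Our argument uses the arithmetic nature of the Fourier coefficients of $f$ and the regular decay of the Fourier transform of $\psi$. It reaches other compactly supported cutoffs and other $f$ only in the sense of Theorem~\ref{generic}(a) and (b).

\subsection{Linear independence and Chebyshev's bias}

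The same difficulty is familiar from prime number races. Rubinstein and Sarnak \cite{RS} obtained a limiting distribution from the Generalized Riemann Hypothesis, and used linear independence of the zeros to show that it has a density. Martin and Ng \cite{MN} proved absolute continuity when a few zeros are each independent of all the others. Devin \cite{Dev1,Dev2} ruled out atoms when the span of some finite set of zeros meets the span of the remaining ones trivially. See also Kaczorowski and Ramar\'e \cite{KR} for densities of related sets under the Riemann Hypothesis alone.

The hypotheses in \cite{MN,Dev1,Dev2} split off a convolution factor of the limiting measure, and they concern all the frequencies at once. We have no such factor, so some other property of the spectrum has to be used. Weyl's law is not enough. In the notation of Section~\ref{background}, consider the fictitious spectrum with weights $a(s)=1+s^2$ at $s\in\Z$. By Poisson summation, the resulting periodic function is constant outside $[-\eta,\eta]+2\pi\Z$, so its distribution has an atom whenever $\eta<\pi$. These weights satisfy a linear recurrence. We show that, for the cutoffs in Theorem~\ref{main}, a recurrence is the only possible obstruction.

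\subsection{Overview}

The trace formula expresses $E(y)$, up to a constant and $o(1)$, as $\sum_sa(s)c_se^{isy}$. Here $a(s)$ is a weighted multiplicity and $c_s$ comes from the cutoff. Thus $\mu$ is the distribution of a function $F$ on a compact group with a flow. It is enough to show that the derivative of $F$ along the flow is non-zero almost everywhere (Section~\ref{background}).

Suppose that the derivative vanishes on a set of positive measure. Then so do all higher derivatives. In Section~\ref{PC} we use this to divide out $c_s$. We find that smooth sums of the $a(s)$ over $s\asymp K$, twisted by a positive proportion of all characters, are smaller than any power of $K$. A matrix $(a(x'-x))$ with integral entries then has so many small singular values that it must have a kernel. This gives a recurrence for $a$ at each scale $K$, and the recurrences at different scales fit together. The model for this step is the theorem of P\'olya and Carlson on power series with integer coefficients \cite{Car}; see \cite{BSW} for related results on stationary sequences. The device of counting small singular values by integrality is that of L\"uck \cite{Luck}.

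A recurrence would confine the singularities of $\sum_sa(s)e^{isy}$ to the zeros of a finite exponential sum. In Section~\ref{lengths} we exclude this by finding infinitely many incommensurable lengths at which the geometric side of the trace formula cannot cancel. Section~\ref{distribution} treats the cutoffs and completes the proofs of Theorems~\ref{main} and \ref{generic} and Corollary~\ref{race}. Section~\ref{example} contains the example for Theorem~\ref{asym}.

\subsection{Notation}

We put $\hat f(p)=\frac1{2\pi}\int_0^{2\pi}f(\theta)e^{-ip\theta}\,d\theta$ and $\tilde\psi(z)=\int_\R\psi(t)e^{izt}\,dt$. If $P:\R\to\C$ has finite support, then $(P*a)(s)=\sum_xP(x)a(s-x)$. The symbol $|X|$ denotes cardinality for finite sets and Lebesgue measure otherwise. Implied constants may depend on the fixed data, such as $\Gamma$, $f$, $\psi$ and $\eta$, except that they do not depend on $\eta$ in Proposition~\ref{support}.

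\section{Background on the Trace Formula and the Limiting Distribution}\label{background}

\subsection{The trace formula}

Let $m(s,p)$ be the multiplicity in $L^2(\Gamma\backslash G)$ of the principal series representation $\pi_{is,p}$, induced from the character $\mathrm{diag}(e^{(u+i\theta)/2},e^{-(u+i\theta)/2})\mapsto e^{isu+ip\theta}$. Since $\pi_{is,p}\cong\pi_{-is,-p}$, the non-spherical representations are indexed by $s\in\R$ and $p\ge1$. By \cite[Proposition 2.5]{DM},
\begin{equation}\label{weyl}
\sum_{|s-R|\le1}m(s,p)\ll R^2+p^2\qquad(R\in\R,\ p\geq1).
\end{equation}
For $f\in\cF$ define
\[
a(s)=\sum_{p\ge1}\hat f(p)\big(m(s,p)+m(-s,p)\big),\qquad
W(\ell)=\sum_{[\gamma]:\,\ell(\gamma)=\ell}\ell(\gamma_0)w(\gamma)f(\hol(\gamma)).
\]
Here $\gamma_0$ is the primitive element underlying $\gamma$, and $w(\gamma)=(2\cosh\ell(\gamma)-2\cos\hol(\gamma))^{-1}>0$. The function $a$ is real and even, and by \eqref{weyl} the series $D(u)=\sum_sa(s)e^{isu}$ is a tempered distribution.

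We use the trace formula of Lin and Lipnowski \cite{LL}, as stated in \cite[Theorem 2.1]{DM}. For test functions $g(u)f(\theta)$ with $g\in C_c^\infty(\R)$ even, it amounts to the identity of even distributions
\begin{equation}\label{trace}
D=2\hat f(1)-\frac{\vol(\Gamma\backslash\mathbb H^3)}{\pi}\big(f(0)\delta_0''+f''(0)\delta_0\big)+\sum_{\ell>0}W(\ell)(\delta_\ell+\delta_{-\ell}).
\end{equation}
We also need the prime geodesic theorem with equidistribution of holonomy \cite{SW}: for continuous $h$,
\begin{equation}\label{pgt}
\sump_{\ell(\gamma)\le x}\ell(\gamma)h(\hol(\gamma))=\big(\hat h(0)+o(1)\big)\frac{e^{2x}}2\qquad(x\to\infty).
\end{equation}
By truncation and dominated convergence, \eqref{trace} may also be tested against smooth functions all of whose derivatives decay faster than any exponential.

\subsection{The limiting distribution}

Let $\Lambda\subset\R$ be the countable group generated by the $s$ for which some $m(s,p)$ is non-zero. Let $\Omega=\mathrm{Hom}(\Lambda,S^1)$, a compact connected group, with Haar probability measure $\PP$ and identity $\mathbf 1$. It carries the measure-preserving flow $\omega_y(s)=\omega(s)e^{isy}$. We write $\partial V(\omega)=\frac{d}{dy}V(\omega_y)|_{y=0}$. Put
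\begin{equation}\label{Fdef}
c_s=\frac{\tilde\psi(\eta(s-i))}{1+is},\qquad F(\omega)=-4\hat f(1)c_0+\sum_sa(s)c_s\,\omega(s).
\end{equation}
Since $c_s$ decays rapidly, $F$ and all $\partial^kF$ are continuous real functions on $\Omega$.

The next proposition restates \cite[Theorems 1.1 and 1.2]{D}. We include a short proof which also covers the Gaussian.

\begin{prop}\label{law}
Let $f\in\cF$, and let $\psi$ be in $\cK$ or be the Gaussian. Then $E(y)=F(\mathbf 1_y)+o(1)$ as $y\to\infty$, and $\mu_{f,\psi,\eta}$ is the image of $\PP$ under $F$.
\end{prop}

\begin{proof}
Write $\ell$ and $\theta$ for the length and holonomy of $\gamma$, and $g=g_{y,\eta}$. The definition of $w$ gives
\begin{equation}\label{split}
\sum_{[\gamma]}\ell(\gamma_0)f(\theta)g(\ell)=\sum_{\ell>0}W(\ell)(e^\ell+e^{-\ell})g(\ell)-2\sum_{[\gamma]}\ell(\gamma_0)w(\gamma)\cos\theta\,f(\theta)g(\ell).
\end{equation}
Since $f(2\theta)$ has mean zero, \eqref{pgt} shows that squares of primitive classes contribute $o(e^x)$ to $\sum_{\ell\le x}\ell(\gamma_0)f(\theta)$. Higher powers contribute $\rO(xe^{2x/3})$. Partial summation in \eqref{pgt} also gives
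\[
\sum_{\ell\le x}\ell(\gamma_0)w(\gamma)\cos\theta\,f(\theta)=(\hat f(1)+o(1))e^x.
\]
Average these sharp estimates against $\psi_\eta$. The left side of \eqref{split} is then $e^yE(y)+o(e^y)$, and the last term is $-2\hat f(1)c_0e^y+o(e^y)$.

For the remaining sum, test \eqref{trace} against $e^ug(u)$. Since $\int e^{(1+is)u}g(u)\,du=c_s(e^{(1+is)y}-e^{-(1+is)y})$, that sum equals $e^y\big(\sum_sa(s)c_se^{isy}-2\hat f(1)c_0\big)+\rO(1)$. This proves the first claim. The second follows because $y\mapsto\mathbf 1_y$ is equidistributed in $\Omega$, as one checks on the characters $\omega\mapsto\omega(s)$.
\end{proof}

\subsection{A criterion for absolute continuity}

The following principle is standard; compare \cite{BH}.

\begin{lemma}\label{crit}
Let $V$ and $\partial V$ be continuous functions on $\Omega$.
\begin{enumerate}
\item[(a)] If $V$ is real and $\partial V\neq0$ almost everywhere, then the image of $\PP$ under $V$ is absolutely continuous.
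\item[(b)] We have $\partial V=0$ almost everywhere on $\{V=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $V$ is real. Let $\mathcal N\subset\R$ be a Borel null set. The function $y\mapsto V(\omega_y)$ is a local diffeomorphism where its derivative is non-zero, so $\{y:V(\omega_y)\in\mathcal N,\ \partial V(\omega_y)\ne0\}$ is null for every $\omega$. By Fubini's theorem and the invariance of $\PP$, we get $\PP(V\in\mathcal N,\ \partial V\ne0)=0$. This gives (a), and $\mathcal N=\{0\}$ gives (b).
\end{proof}

We will therefore show that $Z(f,\psi,\eta):=\PP(\partial F=0)$ vanishes, where
\begin{equation}\label{dF}
\partial F(\omega)=\sum_sa(s)\,\frac{s}{s-i}\,\tilde\psi(\eta(s-i))\,\omega(s).
\end{equation}

\section{Integrality and Recurrence}\label{PC}

This section uses no geometry. Here $\Lambda$ is any countable subgroup of $\R$, with $\Omega$, $\PP$ and the flow as above; Lemma~\ref{crit} holds in this generality. Let $\mathbb E\subset\R$ be a number field of degree $d$, and let $\|x\|$ be the largest modulus of a conjugate of $x\in\mathbb E$. Let $a:\R\to\mathcal O_{\mathbb E}$ be supported in $\Lambda$, and assume that
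\begin{equation}\label{growth}
\sum_{|s|\le T}\|a(s)\|\ll T^\nu\qquad(T\ge1)
\end{equation}
for some $\nu>0$. Non-zero algebraic integers have $\|x\|\ge1$, so the support of $a$ is locally finite. We call $a$ \emph{recurrent} if there is a non-zero, finitely supported $P:\R\to\C$ such that $(P*a)(s)=0$ for all sufficiently large $s$.

We call a family of functions $\kappa_1,\dots,\kappa_r:\R\to\C$ \emph{admissible} if there are $\alpha\in(0,1)$, $t_0\in\R$, $c,C>0$, and holomorphic functions $G_j$ on $\{|\arg z|<c,\ |z|>C\}$, such that
\begin{gather}
|\kappa_j(s)|\le Ce^{-c|s|^\alpha},\qquad|G_j(z)|\le e^{C|z|^\alpha},\label{adm1}\\
\sum_jG_j(s)\kappa_j(s)=e^{it_0s}+\rO_N(s^{-N})\quad\text{as }s\to+\infty,\text{ for every }N.\label{adm2}
\end{gather}

\begin{theorem}\label{dichotomy}
Let $\kappa_1,\dots,\kappa_r$ be admissible, and put $V_j(\omega)=\sum_sa(s)\kappa_j(s)\omega(s)$. If
\[
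\beta:=\PP(V_1=\dots=V_r=0)>0,
\]
then $a$ is recurrent.
\end{theorem}

We begin with the arithmetic half of the proof. It says that if there is no recurrence on an interval, then twisted sums of $a$ cannot be very small very often.

\begin{lemma}\label{hankel}
Let $I,J$ be bounded intervals, and let $g:\R\to[0,1]$ be measurable and vanish outside $I$. Let $S=\{s\in J-I:a(s)\ne0\}$ and $B=2+\sum_{s\in S}\|a(s)\|$. Let $A\subset\Omega$ be measurable, and suppose that
\[
\Big|\sum_sa(s)\omega(s)g(u-s)\Big|\le\epsilon\qquad(\omega\in A,\ u\in J).
\]
Suppose also that no non-zero $P$ with finite support in $I$ satisfies $P*a=0$ on $J$. Then, for all $0<\varrho<1$,
\begin{equation}\label{hankel-ineq}
\PP(A)\int g^2\le|I|\,\frac{d\log B}{\log(1/\varrho)}+|J|\,\frac{\epsilon^2}{\varrho^2}.
\end{equation}
\end{lemma}

\begin{proof}
The last hypothesis forces $S\neq\emptyset$. Let $\Phi$ be a large box with respect to a basis of the free abelian group generated by $S$, and put
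\[
\Phi'=\{x'\in\Phi+S:\ x'-S\not\subset\Phi\}.
\]
Then $|\Phi+S|\le|\Phi|+|\Phi'|$, and $|\Phi'|/|\Phi|\to0$ as the box grows. For $t\in\R$ let
\[
X=\Phi\cap(t+I),\qquad X'=(\Phi+S)\cap(t+J),\qquad H=\big(a(x'-x)\big)_{x'\in X',\,x\in X}.
\]
If $v\in\C^X$, then $v*a$ equals $Hv$ on $X'$ and vanishes on the rest of $t+J$. So $H$ is injective, since otherwise $P=v(\cdot+t)$ would contradict the hypothesis.

Every row and column of $H$, and of each Galois conjugate of $H$, has $\ell^1$ norm at most $B$. Hence all these matrices have operator norm at most $B$. Now $\det(H^{\mathsf T}H)$ is a non-zero element of $\mathcal O_{\mathbb E}$ whose conjugates have modulus at most $B^{2|X|}$. Its norm to $\Q$ has modulus at least $1$, so the product of the singular values of $H$ is at least $B^{-(d-1)|X|}$. Therefore the number $k$ of singular values which are at most $\varrho$ satisfies
\[
k\le|X|\,\frac{d\log B}{\log(1/\varrho)}.
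\]
Let $\Pi$ be the orthogonal projection of $\C^X$ onto the span of the corresponding singular vectors. For every $v$,
\begin{equation}\label{proj}
\|v\|_2^2\le\|\Pi v\|_2^2+\varrho^{-2}\|Hv\|_2^2.
\end{equation}

We apply this to $v_\omega(x)=g(x-t)\overline{\omega(x)}$. By orthogonality of characters,
\[
\int_\Omega\|\Pi v_\omega\|_2^2\,d\PP=\sum_{x\in X}\Pi_{xx}\,g(x-t)^2\le k.
\]
For $x'\in X'\setminus\Phi'$ we have
\[
(Hv_\omega)(x')=\overline{\omega(x')}\sum_sa(s)\omega(s)g(x'-t-s),
\]
which has modulus at most $\epsilon$ if $\omega\in A$. The other entries of $Hv_\omega$ have modulus at most $B$. Integrating \eqref{proj} over $A$ gives
\[
\PP(A)\sum_{x\in\Phi}g(x-t)^2\le|X|\,\frac{d\log B}{\log(1/\varrho)}+\frac{\epsilon^2|X'|+B^2|X'\cap\Phi'|}{\varrho^2}.
\]
Now integrate over $t\in\R$. The integrals of $|X|$, $|X'|$ and $|X'\cap\Phi'|$ are $|I||\Phi|$, $|J||\Phi+S|$ and $|J||\Phi'|$. Dividing by $|\Phi|$ and letting the box grow proves \eqref{hankel-ineq}.
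\end{proof}

The analytic half of the proof produces the small sums.

\begin{lemma}\label{window}
Assume the hypotheses of Theorem~\ref{dichotomy}. For all large $K$ there are a set $A_K\subset\Omega$ with $\PP(A_K)\ge\beta/2$ and a function $g:\R\to[0,1]$, supported in $[-K/10,K/10]$ and with $\int g^2\ge K/20$, such that for every $N$
\[
\sum_sa(s)\omega(s)g(u-s)\ll_NK^{-N}\qquad(\omega\in A_K,\ K\le u\le5K).
\]
\end{lemma}

\begin{proof}
Put $n=\lceil K^\alpha\rceil$ and let $u\in[K/2,6K]$. No constant below depends on $K$, $u$ or $\omega$. We first treat the Gaussian window $\phi(x)=\exp(-Lnx^2/K^2)$, where $L$ is a large constant.

\emph{Step 1: replacing $G_j$ by a polynomial.} There is $\rho\in(0,1/12)$ such that, for large $K$, each $G_j$ is holomorphic and bounded by $e^{C_1n}$ on the disc $|z-u|\le3\rho K$. Fix an integer $\lambda\ge C_1+1$, and let $Q_j$ be the Taylor polynomial of $G_j$ at $u$ of degree $\lambda n-1$. Cauchy's estimates give $|Q_j(s)-G_j(s)|\le2e^{-n}$ for $|s-u|\le\rho K$, and
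\begin{equation}\label{Qbound}
|Q_j(s)|\le e^{C_1n}\Big(1+\frac{|s-u|}{3\rho K}\Big)^{\lambda n}\qquad(s\in\R).
\end{equation}
By \eqref{Qbound}, we can fix $L$ so large that $\phi(s-u)\max(1,|Q_j(s)|)\le e^{-n|s-u|/K}$ whenever $|s-u|\ge\rho K$. Let $R=\sum_jQ_j\kappa_j$. We use this bound for $|s-u|\geq\rho K$ and \eqref{adm2} for $|s-u|<\rho K$. With \eqref{growth}, we find that for all $\omega$
\begin{equation}\label{replace}
\sum_sa(s)\omega_{t_0}(s)\phi(s-u)=\sum_sa(s)R(s)\omega(s)\phi(s-u)+\rO_N(K^{-N}).
\end{equation}

\emph{Step 2: bounds for derivatives.} Let
\[
U(y)=\sum_sa(s)R(s)\omega_y(s)=\sum_j\big(Q_j(-i\partial)V_j\big)(\omega_y).
\]
Write $x=|s|/K$. For $0\le k\le n$, \eqref{Qbound} and $n\le2K^\alpha$ give
\[
|s|^k|Q_j(s)|\le K^k\big(C'(1+x)\big)^{(\lambda+1)n}\le K^k\exp\big(C''n+\tfrac c4nx^\alpha\big)\le K^k\exp\big(C''n+\tfrac c2|s|^\alpha\big).
\]
By \eqref{adm1} and \eqref{growth}, it follows that
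\begin{equation}\label{Ubound}
|U^{(k)}(y)|\le K^ke^{C_2n}\qquad(0\le k\le n,\ y\in\R).
\end{equation}
The sum on the right of \eqref{replace} equals $\int U(y)e^{-iuy}\,d\sigma(y)$, where $\sigma$ is the centered normal distribution of variance $2Ln/K^2$. Put $L'=2\sqrt{L(C_2+1)}$ and $h=L'n/K$. Then $\sigma(|y|>h)\le2e^{-(C_2+1)n}$, so the range $|y|>h$ contributes at most $2e^{-n}$.

\emph{Step 3: flatness.} Let $A$ be the closed set on which all $\partial^kV_j$, $k\geq0$, vanish. By Lemma~\ref{crit}(b), $\PP(A)=\beta$. Put $\delta=e^{-C_2-2}/L'$, which we may assume is less than $1$. Since $\alpha<1$, we have $h\to0$ as $K\to\infty$. Translation is continuous in $L^1(\Omega)$, so
\[
\int_A\big|\{|y|\le h:\omega_y\notin A\}\big|\,d\PP(\omega)=o(h).
\]
For large $K$, the set $A_K'$ of $\omega\in A$ for which the integrand is less than $\delta h$ therefore has measure at least $\beta/2$.

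If $\omega\in A_K'$, every $y\in[-h,h]$ lies within $\delta h$ of a point at which $U$ vanishes to infinite order. Taylor's formula, \eqref{Ubound} and $n!\ge(n/e)^n$ give
\[
|U(y)|\le\frac{(\delta hK)^ne^{C_2n}}{n!}\le(e^{C_2+1}\delta L')^n=e^{-n}\qquad(|y|\le h).
\]
Let $A_K=\{\omega_{t_0}:\omega\in A_K'\}$. By \eqref{replace},
\begin{equation}\label{gauss-small}
\sum_sa(s)\omega(s)\phi(s-u)\ll_NK^{-N}\qquad(\omega\in A_K,\ K/2\le u\le6K).
\end{equation}

\emph{Step 4: a wider window.} Let $g_0=(1_{[-K/20,K/20]}*\phi)/\int\phi$, and let $g=g_0\cdot1_{[-K/10,K/10]}$. Then $0\le g\le1$. Also $g\to1$ uniformly on $[-K/30,K/30]$, so $\int g^2\ge K/20$ for large $K$. Integrating \eqref{gauss-small} gives the required bound with $g_0$ in place of $g$. Finally, $g_0(x)\le\exp(-Lnx^2/4K^2)$ for $|x|\ge K/10$, so by \eqref{growth} the truncation changes the sum by $\rO_N(K^{-N})$.
\end{proof}

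\begin{proof}[Proof of Theorem~\ref{dichotomy}]
Take $I=[-K/10,K/10]$, $J=[K,5K]$ and $\varrho=K^{-N}$. For fixed $N$ and large $K$, we have $B\le K^{\nu+1}$, and Lemma~\ref{window} allows $\epsilon=K^{-2N}$. Then \eqref{hankel-ineq} would imply
\[
\frac{\beta K}{40}\le\frac K5\cdot\frac{d(\nu+1)}N+4K^{1-2N}.
\]
This is false if $N$ is fixed large enough and $K\ge K_0$. So for every $K\ge K_0$ there is a non-zero $P_K$, with finite support in $[-K/10,K/10]$, such that $P_K*a=0$ on $[K,5K]$.

We claim that $a'=P_{K_0}*a$ vanishes on $[K_0,\infty)$. If not, let $s_0$ be the least point of this ray with $a'(s_0)\neq0$. It exists because the support of $a'$ is locally finite, and $s_0>5K_0$. Put $K=s_0/3$, and let $x_0$ be the least point in the support of $P_K$. Since $a'$ vanishes on $[s_0-K/5,s_0)$,
\[
(P_K*a')(s_0+x_0)=P_K(x_0)a'(s_0)\ne0.
\]
But $P_K*a'=P_{K_0}*(P_K*a)$ vanishes on $[K+K_0/10,\,5K-K_0/10]$, and this interval contains $s_0+x_0$. This contradiction proves the claim.
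\end{proof}

\section{Lengths which Determine Holonomy}\label{lengths}

We return to the function $a$ attached to $\Gamma$ and $f$. Since $f$ changes sign, geodesics of equal length could cancel in $W(\ell)$. The next lemma supplies many lengths at which they do not. Galois conjugates of eigenvalues are used in a similar way in \cite{CHLR,PR}, and the argument with finite quotients follows Long and Reid \cite{LR}.

\begin{lemma}\label{galois}
There are infinitely many $\gamma\in\Gamma$, with pairwise incommensurable lengths, such that $\hol(\gamma)/\pi$ is irrational and, for every $k\ge1$, every class of length $k\ell(\gamma)$ has holonomy $\pm k\hol(\gamma)$.
\end{lemma}

\begin{proof}
After conjugation, the matrix entries of $\Gamma$ lie in a number field \cite[\S\S3.1--3.2]{MR}. We may therefore assume that they lie in $\mathcal O=\mathcal O_{\mathbb L}[1/M]$, where $\mathbb L\subset\C$ is a finite Galois extension of $\Q$ and $M$ is a positive integer. If $\gamma\ne1$ has trace $\pm t$, length $\ell$ and holonomy $\theta$, put $\Delta(\gamma)=(t^2-4)(\bar t^{\,2}-4)\in\mathbb L$. From $t=2\cosh((\ell+i\theta)/2)$ we get
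\begin{equation}\label{conj}
4\cosh\ell=t\bar t+\sqrt{\Delta(\gamma)},\qquad4\cos\theta=t\bar t-\sqrt{\Delta(\gamma)}.
\end{equation}
Thus $\mathbb L(\cosh\ell)=\mathbb L(\sqrt{\Delta(\gamma)})$, and the class of $\Delta(\gamma)$ in $\mathbb L^\times/\mathbb L^{\times2}$ depends only on $\ell$. Moreover, $\mathrm{tr}^2(\gamma^k)-4=(t^2-4)v^2$ with $v\in\Z[t]$, so $\Delta(\gamma^k)=\Delta(\gamma)(v\bar v)^2$. Hence elements with commensurable lengths have the same square class.

Suppose that $\Delta(\gamma)$ is not a square. By \eqref{conj}, $\cos\theta$ is the conjugate of $\cosh\ell$ over $\mathbb L$. So it is determined by $\ell$, and the same applies to each length $k\ell$. Also $\theta/\pi$ is irrational, because $\cos\theta$ has a conjugate greater than $1$. It remains to show that $\Delta$ represents infinitely many square classes.

For each large prime $q$ which splits completely in $\mathbb L$, fix a homomorphism $\varphi_q:\mathcal O\to\mathbb F_q$. We obtain two homomorphisms $\Gamma\to\PSL(\mathbb F_q)$, namely $\gamma\mapsto\varphi_q(\gamma)$ and $\gamma\mapsto\varphi_q(\bar\gamma)$. By Dickson's classification, a proper subgroup of $\PSL(\mathbb F_q)$ is metabelian or embeds in $S_4$ or $A_5$. It therefore satisfies the law $[[x_1,x_2],[x_3,x_4]]^{60}=1$. The group $\Gamma$ contains a non-abelian free group and so violates this law. Hence both maps are surjective for large $q$.

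If the two maps had the same kernel, they would differ by an automorphism of $\PSL(\mathbb F_q)$. Automorphisms come from $\mathrm{PGL}_2(\mathbb F_q)$ and preserve squared traces. By \eqref{pgt}, some element of $\Gamma$ has $\theta\ne0,\pi$, and so $t^2\ne\bar t^{\,2}$. The two kernels are therefore distinct for large $q$.

A product of surjections onto non-abelian finite simple groups with distinct kernels is surjective \cite{Hall}. So for any $n$ such primes $q_1,\dots,q_n$, the group $\Gamma$ maps onto $\prod_i\PSL(\mathbb F_{q_i})^2$. On $\PSL(\mathbb F_q)$, the function $\mathrm{tr}^2-4$ takes both non-zero square values and non-square values. Hence the Legendre symbols of $\varphi_{q_i}(\Delta(\gamma))$, $1\le i\le n$, realize all $2^n$ patterns of signs. Different patterns give different square classes, and $n$ is arbitrary.
\end{proof}

\begin{prop}\label{nonrec}
Let $f\in\cF$ be non-zero. Then $a(s)\ne0$ for some $s\ne0$. If $f$ is a trigonometric polynomial, then $a$ is not recurrent.
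\end{prop}

\begin{proof}
Let $\gamma$ be as in Lemma~\ref{galois}, with length $\ell$ and holonomy $\theta$. Since $f$ is even, $W(k\ell)$ is a positive multiple of $f(k\theta)$. The points $k\theta$ are distinct and dense in the circle, so some $W(k\ell)$ is non-zero. By \eqref{trace}, $D$ is not constant, which proves the first claim.

Now let $f$ be a trigonometric polynomial. It has finitely many zeros, so $W(k\ell)\ne0$ for all large $k$. Suppose that $P\neq0$ and that $(P*a)(s)=0$ for large $s$. Put $\check P(x)=P(-x)$ and $R=P*\check P$, which is non-zero. Since $a$ is even, $(R*a)(s)=0$ for all large $|s|$. Thus the product of $D$ with $\mathcal R(u)=\sum_xR(x)e^{ixu}$ is a finite exponential sum, and in particular is smooth. By \eqref{trace},
\[
\mathcal R(k\ell)=\sum_xR(x)(e^{ix\ell})^k=0\quad\text{for all large }k.
\]
By the Vandermonde determinant, the numbers $e^{ix\ell}$ with $R(x)\ne0$ cannot all be distinct. So $\ell\in2\pi(x-x')^{-1}\Z$ for two points $x\ne x'$ in the support of $R$. This allows only finitely many commensurability classes of $\ell$, contrary to Lemma~\ref{galois}.
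\end{proof}

\section{Absolute Continuity of the Bias Distribution}\label{distribution}

\subsection{Two kinds of cutoff}\label{cutoffs}

The Fourier transform of the standard bump has one term from each endpoint of the support. This is a well-known saddle point computation; see \cite{Joh}.

\begin{lemma}\label{bump}
We have $\widetilde{\pst}(z)=e^{iz}\Psi_+(z)+e^{-iz}\Psi_-(z)$, where $\Psi_\pm$ are entire and, for some $C_\pm\neq0$,
\[
\Psi_\pm(z)\sim C_\pm z^{-3/4}e^{-(1\pm i)\sqrt z}\qquad(|z|\to\infty,\ |\arg z|\le\pi/8).
\]
\end{lemma}

\begin{proof}
Move the path of integration from $[-1,1]$ to the two segments from $-1$ to $i$ and from $i$ to $1$. This is allowed because the integrand is holomorphic and bounded in the triangle. On the second segment put $t=1-v$. We obtain the decomposition with $\Psi_-(z)=\overline{\Psi_+(\bar z)}$ and
\[
\Psi_+(z)=C\int_0^{1-i}\exp\Big(-\frac1{2v}-izv\Big)\exp\Big(-\frac1{4-2v}\Big)\,dv.
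\]
Let $\zeta=(1+i)\sqrt z$. Rotate the path to the segment of length $\sqrt2$ in the direction of $1/\zeta$. The connecting arc contributes $\rO(e^{-c|z|})$. With $v=x/\zeta$ and $x>0$, the first exponential becomes $\exp(-\frac\zeta2(x+x^{-1}))$. Since $|\arg\zeta|\le5\pi/16$, Laplace's method at $x=1$ gives $\Psi_+(z)\sim Ce^{-1/4}\sqrt{2\pi}\,\zeta^{-3/2}e^{-\zeta}$.
\end{proof}

In particular, since $\pst$ is even, it satisfies the condition
\begin{equation}\label{gevrey}
\tilde\psi(x+iv)\ll_ve^{-c|x|^{1/2}}\qquad\text{for some }c>0\text{ and every }v\in\R.
\end{equation}
So does $\chi=1_{[-1/2,1/2]}*\pst_{1/4}$, which is supported in $[-1,1]$ and equals $1$ near $0$.

The two terms in Lemma~\ref{bump} oscillate against each other, and we will separate them by varying $\eta$. To obtain cutoffs which work for every $\eta$, we make the origin dominate instead. Let
\[
\varsigma(t)=\frac1{2\pi}\int_\R e^{-|\xi|^{1/4}}e^{-i\xi t}\,d\xi
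\]
be the symmetric stable density of index $1/4$, which is smooth, even and positive. Define
\[
\cK_*=\{\psi\in\cK:\ \psi-\tau\chi\varsigma\text{ satisfies \eqref{gevrey} for some }\tau>0\}.
\]
For example, $\chi\varsigma/\int\chi\varsigma$ belongs to $\cK_*$.

\begin{lemma}\label{stable}
The set $\cK_*$ is dense in $\cK$. If $\psi\in\cK_*$, with $\tau$ as above, then for all $v\in\R$ and $N\geq1$,
\[
\tilde\psi(z)=\tau e^{-z^{1/4}}\big(1+\rO_{N,v}(x^{-N})\big)\qquad(z=x+iv,\ x\to+\infty).
\]
\end{lemma}

\begin{proof}
If $\psi\in\cK$, then $\psi_{1-\epsilon}*\pst_\epsilon$ lies in $\cK$, satisfies \eqref{gevrey}, and tends to $\psi$ as $\epsilon\to0$. Convex combinations with $\chi\varsigma/\int\chi\varsigma$ now give the density.

For the asymptotic it is enough to treat $\chi\varsigma$. We have
\[
\widetilde{\chi\varsigma}(z)=\frac1{2\pi}\int_\R e^{-|\xi|^{1/4}}\tilde\chi(z-\xi)\,d\xi.
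\]
By \eqref{gevrey}, the range $|\xi-x|>x^{3/4}$ contributes $\rO(e^{-c'x^{3/8}})$, which is negligible. The function $h(\xi)=e^{-\xi^{1/4}}$ is $\rO(|h(z)|)$ on the disc $|\xi-z|\le3x^{3/4}$. So in the remaining range
\[
h(\xi)=\sum_{k<2N}\frac{h^{(k)}(z)}{k!}(\xi-z)^k+\rO\big(|h(z)|\,x^{-3N/2}|\xi-z|^{2N}\big).
\]
The error term contributes $\rO(|h(z)|x^{-N})$. In the other terms we extend the integral back to $\R$, again with negligible error. Since $\chi=1$ near $0$, a contour shift shows that $\frac1{2\pi}\int(\xi-z)^k\tilde\chi(z-\xi)\,d\xi$ is $1$ for $k=0$ and $0$ for $k\ge1$.
\end{proof}

\subsection{Proofs of the main theorems}

By Mostow rigidity there are only countably many $\Gamma$ up to conjugacy. By Proposition~\ref{law} and Lemma~\ref{crit}(a), it suffices in each case to prove that $Z(f,\psi,\eta)=0$.

\begin{proof}[Proof of Theorem~\ref{main}]
After multiplying $f$ by a positive integer, we may assume that all $\hat f(p)$ are algebraic integers. By \eqref{weyl}, $a$ satisfies \eqref{growth} with $\nu=3$. By Proposition~\ref{nonrec}, $a$ is not recurrent. So Theorem~\ref{dichotomy} shows that, for any admissible family, the common zero set of the $V_j$ is null.

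(b) By \eqref{dF}, $\partial F$ corresponds to $\kappa_1(s)=\frac s{s-i}\tilde\psi(\eta(s-i))$. By Lemma~\ref{stable} and the symmetry $|\kappa_1(-s)|=|\kappa_1(s)|$, this single function is admissible, with $\alpha=1/4$, $t_0=0$ and
\[
G_1(s)=\frac{s-i}{\tau s}\exp\big((\eta(s-i))^{1/4}\big).
\]
Hence $Z(f,\psi,\eta)=0$.

(a) There are countably many pairs $(\Gamma,f)$, so we may fix one. Let $\psi=\pst$, and suppose that $Z(f,\psi,\eta)>0$ for uncountably many $\eta$. Then there are $\beta>0$ and distinct $\eta_k\to\eta>0$ with $Z(f,\psi,\eta_k)\ge\beta$. The set of $\omega$ for which $\partial F(\omega)$ vanishes at infinitely many of the widths $\eta_k$ has measure at least $\beta$. For fixed $\omega$, $\partial F(\omega)$ is a smooth function of the width. So on this set both $\partial F$ and its derivative with respect to the width vanish at $\eta$. With $z=\eta(s-i)$, these two functions correspond to
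\[
\kappa_1(s)=\frac s{s-i}\tilde\psi(z),\qquad\kappa_2(s)=s\,\tilde\psi'(z).
\]
It remains to check that this pair is admissible.

Let $\lambda_\pm=\Psi_\pm'/\Psi_\pm$. By Lemma~\ref{bump} and Cauchy's estimate for $\log\Psi_\pm$, we have $\lambda_\pm(z)\ll|z|^{-1/2}$ for large $z$ with $|\arg z|\le\pi/16$. Now
\[
\tilde\psi'(z)=(i+\lambda_+)e^{iz}\Psi_++(-i+\lambda_-)e^{-iz}\Psi_-.
\]
Since $\tilde\psi$ is even, it follows that $\kappa_1$ and $\kappa_2$ satisfy \eqref{adm1} with $\alpha=1/2$. Eliminating $\Psi_-$ gives
\[
\frac{\tilde\psi'(z)+(i-\lambda_-(z))\tilde\psi(z)}{(2i+\lambda_+(z)-\lambda_-(z))\Psi_+(z)}=e^{iz}=e^\eta e^{i\eta s}.
\]
After division by $e^\eta$, this is \eqref{adm2} with $t_0=\eta$ and no error term. By Lemma~\ref{bump}, the coefficients of $\kappa_1$ and $\kappa_2$ are holomorphic and at most $e^{C|s|^{1/2}}$ for large $s$ in a sector. The pair is therefore admissible, which is a contradiction.
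\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
(a) Fix $\Gamma$. By \eqref{weyl}, the map $(f,\psi,\eta)\mapsto\partial F\in C(\Omega)$ is continuous. The map $V\mapsto\PP(V=0)$ is upper semicontinuous on $C(\Omega)$, because $\{V'=0\}\subset\{|V|\le\|V-V'\|_\infty\}$. So for each $k\ge1$ the set
\[
\{(f,\psi):\ Z(f,\psi,\eta)\ge1/k\text{ for some }\eta\in[1/k,k]\}
\]
is closed. By the proof of Theorem~\ref{main}(b), it contains no pair in which $f$ is a non-zero trigonometric polynomial with rational coefficients and $\psi\in\cK_*$. Such pairs are dense. Removing these closed sets, for all $k$ and $\Gamma$, leaves the required $G_\delta$ set.

(b) For each $\omega$, the value $\partial F(\omega)$ is a polynomial of degree at most $2$ in $\tau$. By the proof of Theorem~\ref{main}(b), it is non-zero at $\tau=1$ for almost every $\omega$. So almost every $\omega$ lies in the zero set of $\partial F$ for at most two values of $\tau$. The measures of these zero sets therefore have sum at most $2$, and only countably many are positive.

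(c) Here $c_s=e^{\eta^2(1+is)^2/2}/(1+is)$, so $y\mapsto\partial F(\omega_y)$ extends to an entire function for every $\omega$. Its mean square on $\R$ is $\sum_s|s\,a(s)c_s|^2$, which is positive by Proposition~\ref{nonrec}. It therefore has only countably many zeros, and Fubini's theorem gives $\PP(\partial F=0)=0$.
\end{proof}

\subsection{Both signs occur}

The last ingredient for Corollary~\ref{race} holds for all cutoffs. As in the argument of Littlewood used in \cite{RS}, large values of $F$ are found near the identity of $\Omega$.

\begin{prop}\label{support}
Let $f\in\cF$ with $f(0)\ne0$, and let $\psi\in\cK$. There is $c>0$ such that, for all small $\eta$, the support of $\mu_{f,\psi,\eta}$ contains $[-c\eta^{-2},c\eta^{-2}]$.
\end{prop}

\begin{proof}
The support is the interval $F(\Omega)$. The Schwartz function $\varphi_y(u)=e^{u-y}\int_{u-y}^\infty\psi_\eta(t)\,dt$ satisfies $\int\varphi_y(u)e^{isu}\,du=c_se^{isy}$. So $F(\mathbf 1_y)=\langle D,\varphi_y\rangle+\rO(1)$.

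Fix a smooth $\chi_0$ which equals $1$ near $0$ and is supported where $|u|$ is less than the length of the shortest geodesic. For $|y|\le\eta$ and small $\eta$, the function $(1-\chi_0)\varphi_y=(1-\chi_0)e^{u-y}1_{u<0}$ stays in a bounded subset of the Schwartz space, so it contributes $\rO(1)$. Testing \eqref{trace} against $\chi_0\varphi_y$ gives, for $|x|\le1$,
\[
F(\mathbf 1_{\eta x})=-\frac{\vol(\Gamma\backslash\mathbb H^3)}\pi f(0)\,\psi'(x)\,\eta^{-2}+\rO(\eta^{-1}).
\]
The proposition follows because $\psi'$ takes both signs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{race}]
Since $\mu(\{0\})=0$, weak convergence shows that $\{y:E(y)=0\}$ has density zero and that $\delta$ exists and equals $\mu((0,\infty))$. Proposition~\ref{support} gives the last assertion.
\end{proof}

\section{An Asymmetric Example}\label{example}

\subsection{Dihedral forms with a three-term relation}

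Dihedral forms were used in \cite[\S6]{D} to produce linear relations among spectral parameters. We use the same fields and quaternion algebra, but choose the characters so as to obtain a relation whose coefficients have odd sum. Relations with even sum do not affect the symmetry; see \cite{Dev1}.

\begin{lemma}\label{dihedral}
Let $s_*=\pi/\log(2+\sqrt3)$. There is a $\Gamma$ with $m(s_*,1)>0$ and $m(2s_*,1)>0$.
\end{lemma}

\begin{proof}
Let $k=\Q(i)$ and $k'=k(\sqrt3)$. The primes $\mathfrak p_1=(2+i)$ and $\mathfrak p_2=(4+i)$ are inert in $k'$, because $3$ is not a square modulo $5$ or $17$. Identify $k'\otimes_k\C$ with $\C\times\C$. For $t\in\{s_*,2s_*\}$, let $\xi_t(z)=|z|^{it}z/|z|$. The character $(z_1,z_2)\mapsto\xi_t(z_1/z_2)$ is trivial on the unit $2+\sqrt3$, which generates a subgroup of finite index in $\mathcal O_{k'}^\times$.

Choose faithful characters of $(\mathcal O_{k'}/\mathfrak p_j\mathcal O_{k'})^\times$ for $j=1,2$. The product of our three characters has finite order on $\mathcal O_{k'}^\times$. By Chevalley's theorem \cite{Che}, its kernel contains all units congruent to $1$ modulo some ideal $\mathfrak m$ prime to $\mathfrak p_1\mathfrak p_2$. After multiplication by a suitable character of $(\mathcal O_{k'}/\mathfrak m)^\times$, the product is trivial on $\mathcal O_{k'}^\times$, and so extends to a Hecke character of $k'$. Its components at $\mathfrak p_1$ and $\mathfrak p_2$ are not Galois invariant, since they are faithful on the multiplicative groups of the residue fields.

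By \cite[\S12]{JL}, the induced automorphic representation of $\mathrm{GL}_2$ over $k$ is cuspidal, and it is supercuspidal at $\mathfrak p_1$ and $\mathfrak p_2$. Its archimedean component is induced from $(\xi_t,\xi_t^{-1})$. This has trivial central character, and as a representation of $G$ it is $\pi_{it,1}$. By the Jacquet--Langlands correspondence, the representation transfers to the quaternion division algebra over $k$ ramified exactly at $\mathfrak p_1$ and $\mathfrak p_2$. Restricting automorphic forms to the elements of norm one, we see that $\pi_{it,1}$ occurs in $L^2(\Gamma\backslash G)$ for every sufficiently deep congruence subgroup $\Gamma$ arising from this algebra. Such groups are co-compact, and we choose one which is torsion-free and works for both values of $t$.
\end{proof}

\subsection{The third moment}

\begin{proof}[Proof of Theorem~\ref{asym}]
Take $\Gamma$ from Lemma~\ref{dihedral} and $f(\theta)=\cos\theta$, so that $a(s)\ge0$ for all $s$. By \eqref{Fdef} and orthogonality, the third central moment of $\mu$ is the real number
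\[
\sum_{\substack{s_1+s_2+s_3=0\\ s_1s_2s_3\ne0}}a(s_1)a(s_2)a(s_3)\,c_{s_1}c_{s_2}c_{s_3}.
\]
First let $\psi$ be the Gaussian and $\eta=1$. If $s_1+s_2+s_3=0$ and $\Sigma=s_1^2+s_2^2+s_3^2$, then
\[
c_{s_1}c_{s_2}c_{s_3}=\frac{e^{(3-\Sigma)/2}}{1+\Sigma/2-is_1s_2s_3}
\]
has positive real part. So every term has non-negative real part, and the term $(s_*,s_*,-2s_*)$ makes the moment positive.

Now multiply the Gaussian by $\chi(t/R)$ and renormalize. The result has the form $\psi_\eta$ with $\psi\in\cK$ and $\eta=R$. As $R\to\infty$, its coefficients $c_s$ converge to those of the Gaussian, and they are $\rO((1+|s|)^{-5})$ uniformly in $R$. By \eqref{weyl} and dominated convergence, the moment is positive for large $R$. For such an $R$, the moment depends continuously on $\psi\in\cK$, so by Lemma~\ref{stable} we may take $\psi\in\cK_*$. The measure is then absolutely continuous by Theorem~\ref{main}(b).
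\end{proof}

\end{document}
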